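\documentclass[aps,pre,amsmath,amssymb,reprint,nofootinbib]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Maslov index of hyperbolic periodic orbits from Lagrangian descriptors in any number of degrees of freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagrangian descriptors have been used to read off the Maslov index of an unstable periodic orbit, but only for two degrees of freedom, without the sense of rotation of the invariant manifolds, and with an integration time found by trial. We remove these three restrictions. For every hyperbolic periodic orbit of a smooth Hamiltonian with $N$ degrees of freedom, we prove that the descriptors can be condensed into a two-dimensional picture with a single valley, whose signed winding number is the index. We also give an exact formula that needs $2N-2$ trajectories per point of the orbit, together with a test that certifies the result and is passed beyond an explicit integration time.
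\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The trace formula of Gutzwiller~\cite{Gutzwiller} writes the semiclassical density of states of a chaotic system as a sum over its periodic orbits (POs). Each PO enters with the phase $S/\hbar-\mu\pi/2$, where $S$ is its action and the integer $\mu$ is its Maslov index. An error of one unit in $\mu$ shifts the contribution by a quarter of an oscillation, so the index has to be known exactly.

For two degrees of freedom, Creagh {\em et al.}~\cite{Creagh} identified the index of an unstable PO with the number of half-turns made by its invariant manifolds. Robbins~\cite{Robbins} extended this result to any dimension. Practical recipes were given by Eckhardt and Wintgen~\cite{EW}, and by Sugita~\cite{Sugita} and Pletyukhov and Brack~\cite{PB}, whose formulas also cover stable orbits. These methods start from the linearized equations of motion.

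Lagrangian descriptors (LDs)~\cite{Madrid,Lopesino} need only integrals along ordinary trajectories. Their ability to locate invariant manifolds has been proved in model cases~\cite{Lopesino}, including quadratic saddles with three degrees of freedom~\cite{Naik}, but it cannot be taken for granted~\cite{Ruiz}. Kraj\v{n}\'ak {\em et al.}~\cite{Krajnak} used a parametrization of a known PO to build LDs that vanish on it and are small on its invariant manifolds. Differences between the LDs of neighboring trajectories have also served as chaos indicators~\cite{Hillebrand}.

Montes, Arranz, and Borondo~\cite{Montes} brought the two subjects together. They plotted the LDs on a section formed by the position $Q$ along the PO and one momentum variable. Counting the crossings of the stable manifold with the PO, and adding two for self-retracing orbits, they reproduced the indices of four POs of the quartic oscillator. Their work leaves three points open. First, it is confined to two degrees of freedom, and they asked whether some distinguished parameter $\cP$ would give an equally simple picture $(Q,\cP)$ in higher dimensions. Second, the count ignores the sense of rotation. Third, the integration time is chosen by trial, and there is no proof that the lines in the picture are the ones to be counted. We know of no later work that settles these points.

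In this paper we settle them for all hyperbolic POs. We construct a distinguished parameter and prove that the resulting picture gives the index with its sign (Theorem~\ref{th:valley}). We then show how to obtain the index from a few trajectories per point of the PO, with an explicit integration time and error tolerance (Theorem~\ref{th:formula}). Neither procedure uses the variational equations or the monodromy matrix. Besides the idea of an LD that vanishes on the PO~\cite{Krajnak}, we borrow the determinant phase of Arnold~\cite{Arnold67}, the indefinite quadratic forms of Lewowicz~\cite{Lewowicz}, and a Lyapunov argument familiar from Riccati equations~\cite{LR}. What is new is the proof that the $p$-norm LDs detect every unstable direction of the nonlinear flow, and the two procedures built on this.

The paper is organized as follows. Section~\ref{sec:system} introduces the Hamiltonian systems (Sec.~\ref{sec:H}), the LDs (Sec.~\ref{sec:LD}), and the two procedures (Sec.~\ref{sec:index}). The results are proved, discussed, and illustrated analytically in Sec.~\ref{sec:results}. Section~\ref{sec:conclusions} contains the conclusions and the remaining limitations.

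\section{\label{sec:system}System description and calculations}

\subsection{\label{sec:H}Hamiltonian system}

We consider any smooth Hamiltonian $H(q,p)$ on $\mathbb{R}^{2N}$, with $N\ge2$, and put $n=N-1$. The flow $\phi_t$ on the energy shell is assumed to exist for all times. A point $\zeta$ has real components $\zeta_1,\ldots,\zeta_{2N}$ and is identified with the vector of $\mathbb{C}^N$ with entries $z_j=p_j+iq_j$. We write $a\cdot b$ for the real scalar product and $J$ for multiplication by $i$. The symplectic form is then $\omega(a,b)=Ja\cdot b$, and Hamilton's equations read $\dot\zeta=J\nabla H$.

Let $\gamma(Q)$ be a PO of period $T$, where $Q$ is the time along it, and let $u=\dot\gamma/|\dot\gamma|$. The vectors orthogonal to $u$ and $Ju$ form a complex subspace $\xi(Q)$ of complex dimension $n$. For small $w\in\xi(Q)$, the points
\begin{equation}
\sigma(Q,w)=\gamma(Q)+w+\chi\,Ju
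\end{equation}
form a Poincar\'e section, the real number $\chi=O(|w|^2)$ being fixed by the energy. Notice that $\dot\gamma$ never vanishes in phase space, so turning points play no special role.

Let $R$ be the linearized return map on $\xi(Q)$. The PO is hyperbolic if $R$ has no eigenvalue of modulus one. In that case $\xi=L^s\oplus L^u$, where the stable and unstable subspaces are Lagrangian, i.e., they have real dimension $n$ and $\omega$ vanishes on each. We denote by $\lambda$ the smallest positive stability exponent and fix $0<\lambda'<\lambda$. Throughout, $c$ and $C$ are positive constants that do not depend on $Q$, nor on the parameters $\epsilon$ and $\tau$ introduced below.

The following facts are standard~\cite{HPS}. They hold on the energy shell for a sufficiently small $\rho>0$.

(F1) The local stable manifold $W^s$ is smooth and embedded, with tangent plane $\Lambda(Q)=\mathbb{R}u\oplus L^s$ at $\gamma(Q)$. A trajectory that starts on it at a distance $d$ from the PO remains within $Cd$ of the PO.

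(F2) A trajectory that stays within $\rho$ of the PO for $0\le t\le\tau$ starts within $Ce^{-\lambda'\tau}$ of $W^s$. Indeed, in coordinates in which $W^s$ is flat, each return multiplies an adapted norm of the unstable coordinate by at least $e^{\lambda'T}$.

(F3) A trajectory $\zeta(t)$ that stays within $\rho$ of the PO for all $t\le0$ has an asymptotic phase. That is, for some $Q_*$, the deviation $\delta(t)=\zeta(t)-\gamma(Q_*+t)$ satisfies
\begin{equation}\label{eq:contraction}
|\delta(t-t')|\le Ce^{-\lambda't'}|\delta(t)|,\qquad t\le0\le t'.
\end{equation}

\subsection{\label{sec:LD}Lagrangian descriptors}

The forward $p$-norm LD of Refs.~\cite{Lopesino,Montes} is the sum of the $2N$ integrals
\begin{equation}
M_k(\zeta;t)=\int_0^t|\dot\zeta_k(t')|^\alpha\,\text{d}t',\qquad 0<\alpha\le1,
\end{equation}
taken along the trajectory that starts at $\zeta$. We keep these terms as a vector ${\bf M}$, which requires no further integration. Over one period, ${\bf M}$ takes the same value ${\bf M}_\gamma$ at all points of the PO. Hence
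\begin{equation}
{\bf y}(\zeta)={\bf M}(\zeta;T)-{\bf M}_\gamma
\end{equation}
vanishes on the PO. Its values along a trajectory are read from the running LD,
\begin{equation}\label{eq:window}
{\bf y}(\phi_t\zeta)={\bf M}(\zeta;t+T)-{\bf M}(\zeta;t)-{\bf M}_\gamma,
\end{equation}
and we denote the largest of them by
\begin{equation}
\Delta_\tau(\zeta)=\max_{0\le t\le\tau}|{\bf y}(\phi_t\zeta)|.
\end{equation}

\subsection{\label{sec:index}Maslov index}

For $n$ vectors of $\xi(Q)$, consider the complex $N\times N$ determinant and its phase,
\begin{equation}\label{eq:P}
D=\det(u,v_1,\ldots,v_n),\qquad \cP=\arg D \pmod \pi.
\end{equation}
An orthonormal real basis of a Lagrangian subspace gives a unitary matrix, and any other real basis multiplies $D$ by a nonzero real number. Thus every Lagrangian subspace of $\xi(Q)$ has a well-defined phase~\cite{Arnold67}. Let $\cP_s(Q)$ be a continuous determination of the phase of $L^s$. The result of Refs.~\cite{Creagh,Robbins} states that the index of a hyperbolic PO in the trace formula is the winding number of $\Lambda$,
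\begin{equation}\label{eq:mu}
\mu=\frac{\cP_s(T)-\cP_s(0)}{\pi}.
\end{equation}
With this orientation a one-dimensional oscillation has $\mu=2$. Our task is to evaluate Eq.~(\ref{eq:mu}) from the LDs, without knowing $L^s$.

The first procedure is graphical and takes $\cP$ as the distinguished parameter. For a small $\epsilon>0$, define
\begin{equation}\label{eq:Mbar}
\overline M(Q,\cP)=\min_{v_1,\ldots,v_n}\ \max_{1\le j\le n}\ \Delta_\tau\bigl(\sigma(Q,\epsilon v_j)\bigr).
\end{equation}
The minimum runs over the unit vectors of $\xi(Q)$ for which $|D|\ge1/2$ and the phase in Eq.~(\ref{eq:P}) equals $\cP$. This set is compact and nonempty. Whatever the value of $N$, the function $\overline M$ lives on a two-dimensional torus. For $N=2$, $\cP$ is just an angle around the PO.

The second procedure is algebraic. Here we take $\alpha=1$, the value used in Ref.~\cite{Montes}, and assume that the zeros of each $\dot\gamma_k$ have measure zero. This is no real restriction. Since $\dot\gamma\ne0$, Fubini's theorem shows that it holds when ${\bf M}$ is referred to almost any rotated axes of $\mathbb{R}^{2N}$, and the proof of Theorem~\ref{th:formula} does not need these axes to be canonical. At each $Q$, define
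\begin{equation}\label{eq:Y}
Y(t)w=\lim_{\epsilon\to0}\epsilon^{-1}\,{\bf y}\bigl(\phi_t\sigma(Q,\epsilon w)\bigr).
\end{equation}
We show below that the limit exists and is linear in $w$. It is therefore approximated by launching $2n$ trajectories, one for each vector of a real basis of $\xi(Q)$. For $\tau=mT$, with $m$ a positive integer, we introduce the quadratic forms
\begin{align}
G_j(w)&=\int_{j\tau}^{(j+1)\tau}|Y(t)w|^2\,\text{d}t,\\
K&=G_0-G_{-1},\\
S_+&=G_1-2G_0+G_{-1},\\
S_-&=G_0-2G_{-1}+G_{-2}.
\end{align}
Writing $K(w)=w\cdot Kw$, we regard $JK$ as a real $2n\times2n$ matrix. Let $L_K$ be its invariant subspace belonging to the eigenvalues with negative real part, and let $\cP_K(Q)$ be a continuous determination of the phase of $L_K$. The proposed formula is
\begin{equation}\label{eq:formula}
\mu=\frac{\cP_K(T)-\cP_K(0)}{\pi},
\end{equation}
and the forms $S_\pm$ serve to test it.

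\section{\label{sec:results}Results and discussion}

\subsection{Detection of the unstable manifold}

An LD discards the signs of the velocities, so a trajectory might conceivably leave the PO unnoticed. We first exclude this.

\begin{lemma}\label{lem:detect}
Let the PO be hyperbolic. If a trajectory $\zeta(t)$ stays within $\rho$ of it and satisfies ${\bf y}(\zeta(t))=0$ for all $t\le0$, then it is the PO itself.

If $H$ is analytic, it is enough that the sum $\sum_ky_k$ vanish, provided that one of the following holds:

(a) each $\dot\gamma_k$ has a simple zero at which no other component of $\dot\gamma$ vanishes;

(b) $H=|p|^2/2+V(q)$, and the PO has a point with $p=0$ at which no component of $\nabla V$ vanishes.
\end{lemma}

\begin{proof}
Choose the origin of $Q$ so that $Q_*=0$ in (F3). Differentiating Eq.~(\ref{eq:window}) gives $|\dot\zeta_k(t+T)|=|\dot\zeta_k(t)|$ for $t\le0$. Going back any number of periods and using $\delta\to0$, we obtain $|\dot\zeta_k(t)|=|\dot\gamma_k(t)|$. At each time, therefore, $\dot\delta_k$ equals either $0$ or $-2\dot\gamma_k$.

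Let $\nu(r)$ be the measure of the set of times in one period at which $0<|\dot\gamma_k|\le r$ for at least one $k$. These sets decrease to the empty set as $r\to0$, so $\nu(r)\to0$. Fix $t\le0$. The vector field is Lipschitz near the PO, so Eq.~(\ref{eq:contraction}) gives
\[
|\dot\delta(t-t')|\le C|\delta(t)|e^{-\lambda't'},\qquad t'\ge0.
\]
Wherever the left side is nonzero, some component satisfies $0<|\dot\gamma_k|\le C|\delta(t)|$. Integrating over $t'$, one period at a time, we find
\begin{equation}
|\delta(t)|\le\frac{C\,\nu\bigl(C|\delta(t)|\bigr)}{1-e^{-\lambda'T}}\,|\delta(t)|.
\end{equation}
The prefactor tends to zero as $t\to-\infty$. Hence $\delta(t)=0$ for some $t$, and then for all $t$.

Suppose now that only the sum vanishes. The same differentiation gives
\[
F(t)\equiv\sum_k|\dot\zeta_k(t)|^\alpha=\sum_k|\dot\gamma_k(t)|^\alpha,\qquad t\le0.
\]
In cases (a) and (b) no $\dot\gamma_k$ vanishes identically. The times at which some $\dot\gamma_k$ vanishes thus form a set $Z$ that is finite modulo $T$, and $F$ is analytic outside $Z$. If $t_1<0$ is a simple zero of some $\dot\zeta_k$, then for small $h$
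\[
F(t_1+h)+F(t_1-h)-2F(t_1)\ge c|h|^\alpha-Ch^2,
\]
because any other component that vanishes at $t_1$ contributes nonnegatively and the remaining terms are smooth. So $F$ is singular at $t_1$, and $t_1\in Z$.

Let $t_0$ be a simple zero of $\dot\gamma_k$. Since $\delta$ tends to zero together with its derivatives, $\dot\zeta_k$ has a simple zero at $t_0-lT+o(1)$ as the integer $l$ grows. This zero belongs to $Z$, so for large $l$ it is exactly $t_0-lT$.

In case (b) we apply this to all the components $\dot q_k=p_k$. The momentum of the trajectory then vanishes at two different times, so by time reversal the trajectory is periodic. Being asymptotic to the PO, it coincides with it.

In case (a), put $h=t-t_0+lT$ and write $\dot\zeta_k=h\,a(h)$ and $\dot\gamma_k=h\,b(h)$. Near $h=0$ the functions $a$ and $b$ are analytic, nonzero, and of the same sign, and the other components do not vanish. Hence $|h|^\alpha(|a|^\alpha-|b|^\alpha)$ is analytic. For $0<\alpha\le1$ this forces $a\equiv b$. By analytic continuation $\dot\delta_k\equiv0$ for every $k$, so $\delta\equiv0$.
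\end{proof}

\subsection{The distinguished parameter}

Let $\Omega$ be the maximum along the PO of the operator norm of the Hessian $H''$.

\begin{theorem}\label{th:valley}
Let the PO be hyperbolic and $0<\alpha\le1$. There are positive constants $c_0$, $C_0$, and $\epsilon_0$ such that the following holds for $0<\epsilon\le\epsilon_0$, $\tau\ge0$, and every $Q$.

(i) $\min_\cP\overline M(Q,\cP)\le C_0\epsilon^\alpha<c_0$.

(ii) If $\overline M(Q,\cP)<c_0$, then
\begin{equation}
|\sin[\cP-\cP_s(Q)]|\le\eta\equiv C_0\left(\epsilon+\frac{e^{-\lambda'\tau}}{\epsilon}\right).
\end{equation}

(iii) Suppose that $\eta\le1/3$. Take points $Q_j$ going once around the PO in steps of at most $\pi/(4N\Omega)$, and let $\cP_j$ minimize $\overline M(Q_j,\cdot)$. Then
\begin{equation}\label{eq:sum}
\mu=\frac1\pi\sum_j(\cP_{j+1}-\cP_j),
\end{equation}
where the sum is cyclic and each difference is reduced modulo $\pi$ to $(-\pi/2,\pi/2]$.

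In cases (a) and (b) of Lemma~\ref{lem:detect}, with $H$ analytic, the same is true when ${\bf M}$ is replaced by the usual scalar LD $\sum_kM_k$.
\end{theorem}

\begin{proof}
We first claim that there are $c_0>0$ and $0<\rho_1<\rho$ with the following property. If $\zeta$ is within $\rho_1$ of the PO and $\Delta_\tau(\zeta)<c_0$, then $\phi_t\zeta$ stays within $\rho$ of the PO for $0\le t\le\tau$.

Otherwise there would be points $\zeta^{(l)}$ approaching the PO, with $\Delta_{\tau_l}(\zeta^{(l)})\to0$, whose trajectories first reach the distance $\rho$ at times $t_l\le\tau_l$. By continuity of the flow, $t_l\to\infty$. A subsequence of the points $\phi_{t_l}\zeta^{(l)}$ converges to a point $\zeta^*$ at distance $\rho$ from the PO. For each $t\le0$, the point $\phi_t\zeta^*$ is the limit of $\phi_{t_l+t}\zeta^{(l)}$, so it is within $\rho$ of the PO and ${\bf y}$ vanishes there. This contradicts Lemma~\ref{lem:detect}.

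To prove (ii), take $C_0\ge1$. We may suppose that $e^{-\lambda'\tau}\le\epsilon$, since otherwise $\eta>1$. Let $v_1,\ldots,v_n$ attain the minimum in Eq.~(\ref{eq:Mbar}). By the claim and (F2), each $\sigma(Q,\epsilon v_j)$ is within $Ce^{-\lambda'\tau}$ of a point of $W^s$. That point is within $C\epsilon$ of $\gamma(Q)$, and hence within $C\epsilon^2$ of the plane $\gamma(Q)+\Lambda(Q)$. If $a_j$ is the orthogonal projection of $v_j$ on $\Lambda(Q)$, it follows that
\[
|v_j-a_j|\le\eta_1\equiv C(\epsilon+e^{-\lambda'\tau}/\epsilon).
\]
Replacing the columns one by one and using Hadamard's inequality, we get
\[
|\det(u,v_1,\ldots,v_n)-\det(u,a_1,\ldots,a_n)|\le n\eta_1.
\]
The second determinant is a real multiple of $e^{i\cP_s}$, and the first has modulus at least $1/2$. Thus $|\sin(\cP-\cP_s)|\le2n\eta_1$, which is (ii).

To prove (i), note that the vectors $w$ with $\sigma(Q,w)\in W^s$ form a smooth manifold tangent to $L^s$ at $w=0$. Given an orthonormal basis $e_1,\ldots,e_n$ of $L^s$, there are therefore unit vectors $v_j$ with $|v_j-e_j|\le C\epsilon$ and $\sigma(Q,\epsilon v_j)\in W^s$. For small $\epsilon$ they satisfy $|D|\ge1/2$. By (F1) their trajectories remain within $C\epsilon$ of the PO. The function ${\bf y}$ vanishes on the PO and is H\"older continuous with exponent $\alpha$, so $\Delta_\tau\le C\epsilon^\alpha$ for these points. We enlarge $C_0$ if necessary, and then reduce $\epsilon_0$ so that $C_0\epsilon_0^\alpha<c_0$.

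Last, the plane $\Lambda$ is transported by $\dot\delta=JH''\delta$. Differentiating the determinant of a transported basis $f_1,\ldots,f_N$, chosen orthonormal at the instant considered, gives
\[
\Bigl|\frac{\text{d}\cP_s}{\text{d}Q}\Bigr|=\Bigl|\sum_{j=1}^Nf_j\cdot H''f_j\Bigr|\le N\Omega.
\]
So $\cP_s$ changes by at most $\pi/4$ in each step. By (i) and (ii), each $\cP_j$ equals $\cP_s(Q_j)$ modulo $\pi$, up to an error of at most $\arcsin(1/3)<\pi/8$. Each reduced difference is then the true increment of $\cP_s$ plus the difference of two errors. The errors cancel in the cyclic sum, and Eq.~(\ref{eq:mu}) gives (iii).

The argument is unchanged for the scalar LD whenever Lemma~\ref{lem:detect} applies to it.
\end{proof}

The picture of $\overline M$ thus has a single valley. It is present at every $Q$ and confined to a narrow band, outside which $\overline M$ stays above a level that does not depend on $\epsilon$ or $\tau$. The index is the number of times the band crosses a horizontal line upward, minus the number of times it does so downward. In other words, the sense of rotation is the sign of the slope. For $\epsilon\le\min\{\epsilon_0,1/(6C_0)\}$, every integration time $\tau\ge\lambda'^{-1}\ln(6C_0/\epsilon)$ is adequate.

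Notice that $\cP$ is an average of the kind anticipated in Ref.~\cite{Montes}, although it involves displacements in position as well as in momentum. Any Lagrangian plane of $\mathbb{C}^N$ has a basis $e^{i\theta_j}x_j$ with real orthonormal $x_j$. The $\theta_j$ are its angles with the momentum plane $\mathbb{R}^N$, and its phase is $\sum_j\theta_j$.

\subsection{An exact formula and its test}

The minimization in Eq.~(\ref{eq:Mbar}) is costly for large $N$. It can be avoided because the index does not require an accurate approximation of $L^s$. Two signs are enough.

\begin{lemma}\label{lem:forms}
Let the PO be hyperbolic. Let $K$ be any continuous $T$-periodic family of quadratic forms on $\xi(Q)$ that are negative definite on $L^s$ and positive definite on $L^u$. Then $JK$ has no eigenvalue on the imaginary axis, $L_K$ is Lagrangian, and Eq.~(\ref{eq:formula}) holds.
\end{lemma}

\begin{proof}
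Fix $Q$, split $w=w^s+w^u$, and set $X(w)=\omega(w^u,w^s)$. Along the auxiliary Hamiltonian flow $\dot w=JKw$, the vanishing of $\omega$ on $L^s$ and on $L^u$ gives
\begin{equation}
\dot X=\omega(\dot w,w^s-w^u)=K(w^u)-K(w^s),
\end{equation}
which is positive for $w\ne0$. An eigenvalue on the imaginary axis would produce a nonzero periodic or constant solution, on which $X$ cannot increase strictly. So there is none, and $L_K$ depends continuously on $Q$.

The auxiliary flow preserves $\omega$, which therefore vanishes on its stable subspace $L_K$ and on its unstable subspace. These are complementary, so both are Lagrangian. Along a nonzero solution in $L_K$, the function $X$ increases to zero and is thus negative. Since $X=0$ on $L^s$, we conclude that $L_K\cap L^s=\{0\}$.

Let $e_1,\ldots,e_n$ be an orthonormal basis of $L^s$. By transversality, $L_K$ has a basis $ie_j+\sum_lB_{lj}e_l$ with a real matrix $B$, which is symmetric because $L_K$ is Lagrangian. If $b_j$ are the eigenvalues of $B$, then
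\begin{equation}
\cP_K=\cP_s+\sum_{j=1}^n\arg(b_j+i)\pmod\pi.
\end{equation}
With each argument taken in $(0,\pi)$, the sum is a continuous periodic function of $Q$. Hence $\cP_K$ and $\cP_s$ have the same increment over a period.
\end{proof}

We now return to the forms defined in Sec.~\ref{sec:index}. For real $a$ and $b$, the quantity $|a+b|-|a|-b\sgn a$ is bounded in modulus by $2|b|$ and vanishes when $|a|>|b|$. Since the zeros of $\dot\gamma_k$ have measure zero, the limit in Eq.~(\ref{eq:Y}) exists, uniformly in $Q$ and for bounded $t$ and $w$. Its components are
\begin{equation}\label{eq:Yexplicit}
[Y(t)w]_k=\int_t^{t+T}\sgn\dot\gamma_k(Q+t')\,\dot\delta_k(t')\,\text{d}t',
\end{equation}
where $\delta$ now solves the linearized equations with $\delta(0)=w$. This expression is linear in $w$ and continuous in $Q$. Adding a multiple of $\dot\gamma$ to $\delta$ does not change it, because $|\dot\gamma_k|$ is periodic. Consequently $Y(t+T)=Y(t)R$, and
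\begin{equation}\label{eq:Gsum}
G_j(w)=\sum_{l=0}^{m-1}g(R^{jm+l}w),
\end{equation}
where $g(w)=\int_0^T|Y(t)w|^2\,\text{d}t$.

For a hyperbolic PO, $g$ is positive definite. Indeed, if $g(w)=0$, differentiating Eq.~(\ref{eq:Yexplicit}) gives $\dot\delta(t+T)=\dot\delta(t)$ on $[0,T]$. Then $\delta(2T)-2\delta(T)+\delta(0)=0$, whose projection on $\xi(Q)$ is $(R-1)^2w=0$. Thus $w=0$.

We may therefore use the norm $\|w\|=g(w)^{1/2}$. Let $A$ be a constant such that, for all $Q$ and $l\ge0$,
\begin{equation}\label{eq:A}
\begin{split}
\|R^lw\|&\le Ae^{-\lambda'lT}\|w\|\quad\text{on }L^s,\\
\|R^{-l}w\|&\le Ae^{-\lambda'lT}\|w\|\quad\text{on }L^u.
\end{split}
\end{equation}

\begin{theorem}\label{th:formula}
Let $K$ and $S_\pm$ be the forms of Sec.~\ref{sec:index}, with $\tau=mT$.

(i) Without assuming hyperbolicity, suppose that a continuous $T$-periodic family of quadratic forms $\widetilde K$ satisfies
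\begin{equation}\label{eq:test}
|\widetilde K(w)-K(w)|<\min\{S_+(w),S_-(w)\}
\end{equation}
for all $Q$ and $w\ne0$. Then the PO is hyperbolic, and Eq.~(\ref{eq:formula}), evaluated with $\widetilde K$, gives its Maslov index exactly.

(ii) If the PO is hyperbolic and
\begin{equation}\label{eq:tau}
\tau\ge\frac{\ln(3A)}{\lambda'},
\end{equation}
then $S_+\ge G_0>0$ and $S_-\ge G_{-1}>0$. In particular, Eq.~(\ref{eq:test}) holds for $\widetilde K=K$, and also for the form computed from the difference quotients in Eq.~(\ref{eq:Y}) with any sufficiently small $\epsilon$.

(iii) For $N=2$, condition~(\ref{eq:tau}) can be replaced by $\tau\ge\lambda^{-1}\ln3$. Moreover, Eq.~(\ref{eq:formula}) itself is correct already for $\tau=T$, however weak the instability.
\end{theorem}

\begin{proof}
By Eq.~(\ref{eq:Gsum}),
\[
\begin{split}
S_+(w)&=K(R^mw)-K(w),\\
S_-(w)&=K(w)-K(R^{-m}w).
\end{split}
\]
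Under Eq.~(\ref{eq:test}) both forms are positive definite. If $R$ had an eigenvalue of modulus one, the real and imaginary parts $a$ and $b$ of an eigenvector would satisfy $K(R^ma)+K(R^mb)=K(a)+K(b)$. This would give $S_+(a)+S_+(b)=0$, so the PO must be hyperbolic. Summing telescopically, we obtain
\[
\begin{split}
-K(w)&=\sum_{j\ge0}S_+(R^{jm}w)\ge S_+(w)\quad\text{on }L^s,\\
K(w)&=\sum_{j\ge0}S_-(R^{-jm}w)\ge S_-(w)\quad\text{on }L^u.
\end{split}
\]
By Eq.~(\ref{eq:test}), $\widetilde K$ has the signs required in Lemma~\ref{lem:forms}. This proves (i).

For (ii), Eqs.~(\ref{eq:A}) and~(\ref{eq:tau}) and the triangle inequality give
\[
\begin{split}
\|R^mw\|&\ge3\|w^u\|-\tfrac13\|w^s\|,\\
\|R^{-m}w\|&\ge3\|w^s\|-\tfrac13\|w^u\|.
\end{split}
\]
The sum of the left sides is thus at least $\frac83\|w\|$, and
\[
g(R^mw)+g(R^{-m}w)\ge\tfrac{32}{9}\,g(w)\ge3g(w).
\]
Applying this to $R^lw$ and summing over $0\le l<m$, we get $G_1+G_{-1}\ge3G_0$, i.e., $S_+\ge G_0$. Summing over $-m\le l<0$ gives $S_-\ge G_{-1}$. The last assertion follows from the uniform convergence in Eq.~(\ref{eq:Y}), if the basis of $\xi(Q)$ is chosen continuous and periodic. Such a basis exists because a complex vector bundle over a circle is trivial.

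For (iii), $R$ acts on the lines $L^s$ and $L^u$ as multiplication by numbers of modulus $e^{-\lambda T}$ and $e^{\lambda T}$. So Eq.~(\ref{eq:A}) holds with $A=1$ and $\lambda'=\lambda$. Furthermore, $K=(1-e^{2\lambda\tau})G_0$ on $L^s$ and $K=(1-e^{-2\lambda\tau})G_0$ on $L^u$. Lemma~\ref{lem:forms} therefore applies for every $m\ge1$.
\end{proof}

The integration time no longer has to be guessed, and neither $A$ nor $\lambda$ has to be known. One increases $m$ until $S_\pm$ are positive definite, as happens for every hyperbolic PO and for no other. These same forms then bound the error allowed in $K$, whether it comes from the finite $\epsilon$, from the integration, or from interpolation in $Q$.

The four POs studied in Ref.~\cite{Montes} have $\lambda T\approx5.58$, $6.92$, $7.40$, and $1.68$, according to the data given there. All these values exceed $\ln3\approx1.10$, so the test is passed with $m=1$, using rotated axes for the straight-line orbit. Notice that $K$ uses the time interval $[-\tau,\tau+T]$ and the test uses $[-2\tau,2\tau+T]$. The gain is a guarantee rather than shorter trajectories.

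\subsection{Comparison with the count of crossings}

The count of Ref.~\cite{Montes} records the points at which $\Lambda(Q)$ meets the momentum plane $\mathbb{R}^N$. When $\partial^2H/\partial p^2$ is positive definite, it is classical that these intersections are isolated and all have the same sign~\cite{Duistermaat}, so that
\begin{equation}\label{eq:count}
\mu=\sum_{0\le Q<T}\dim\bigl[\Lambda(Q)\cap\mathbb{R}^N\bigr].
\end{equation}
At a point where all velocities $\dot q_j$ vanish, $u$ lies in $\mathbb{R}^N$ and contributes one unit. This accounts for the two units added for self-retracing orbits, which Eqs.~(\ref{eq:sum}) and~(\ref{eq:formula}) include automatically. Two examples show why a plain count of crossings does not extend to the general case.

Consider first the quartic oscillator in $N$ dimensions,
\begin{equation}
H=\frac{|p|^2}{2}+\frac12\sum_{j<k}q_j^2q_k^2+\frac\beta4\sum_kq_k^4,
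\end{equation}
with $\beta=1/100$, and its PO along the $q_1$ axis. For $N=2$ the index is $16$~\cite{Montes}, of which $2$ comes from $u$ and $14$ from the transverse motion. For general $N$, the transverse linearized equations are $n$ copies of $\delta\ddot q+q_1^2\,\delta q=0$, and the determinant in Eq.~(\ref{eq:P}) factorizes. The valley of Theorem~\ref{th:valley} therefore winds
\begin{equation}
\mu=2+14(N-1)
\end{equation}
times. The transverse crossings, however, occur at the same $14$ values of $Q$ for every $N$. Counting them without their multiplicity would always give $16$.

Consider next a Hamiltonian that near the circle $|z_1|=1$, $z_2=\cdots=z_N=0$ has the form
\begin{equation}
H=\frac{|z_1|^2}{2}+\sum_{j=2}^N\left[\frac{k_j}{4}|z_j|^2+\frac{\lambda_j}{2}\,\text{Re}\bigl(e^{-ik_j\varphi}z_j^2\bigr)\right],
\end{equation}
where $\varphi=\arg z_1$, the $k_j$ are integers, and $\lambda_j>0$. The circle is a PO with $z_1=e^{iQ}$ and $T=2\pi$. Setting $z_j=e^{ik_jQ/2}w_j$, the linearized equations become $\dot w_j=i\lambda_j\bar w_j$, with stable direction $e^{-i\pi/4}$. The valley follows the straight line
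\begin{equation}
\cP_s=\Bigl(1+\frac12\sum_{j=2}^Nk_j\Bigr)Q+\text{const},
\end{equation}
so that $\mu=2+\sum_jk_j$. The unsigned count in Eq.~(\ref{eq:count}) gives $2+\sum_j|k_j|$ instead, which is wrong as soon as one $k_j$ is negative. Theorems~\ref{th:valley} and~\ref{th:formula} apply to both examples.

\section{\label{sec:conclusions}Summary and conclusions}

We have proved that the $p$-norm LDs determine the Maslov index of every hyperbolic PO, for any smooth Hamiltonian and any number of degrees of freedom.

On the one hand, the distinguished parameter sought in Ref.~\cite{Montes} can be taken to be the phase of a determinant of displacements. The corresponding picture is always two-dimensional and has a single valley, whose slope shows the sense of rotation and whose winding number is the index. On the other hand, $2N-2$ trajectories per point of the PO and one small eigenvalue problem give the index exactly. The LDs themselves certify that the integration time was long enough.

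Some limitations remain. Orbits with elliptic directions are not covered, and still require methods such as those of Refs.~\cite{Sugita,PB}. The results for an arbitrary hyperbolic PO use the $2N$ terms of the LD separately; for their sum, we have proved Theorem~\ref{th:valley} only in cases (a) and (b) of Lemma~\ref{lem:detect}. The constants of that theorem come from a compactness argument and are not explicit, unlike the test of Theorem~\ref{th:formula}. Finally, we have made no numerical study. When the stability exponents are large or widely separated, meeting Eq.~(\ref{eq:test}) may require a very small $\epsilon$ and extended precision.

\end{document}
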